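\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\A}{\mathbb A}
\newcommand{\Oo}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\mld}{\operatorname{mld}}
\newcommand{\mldmj}{\operatorname{mld}_{\mathrm{MJ}}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Spec}{\operatorname{Spec}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Finite determination in arbitrary characteristic]{Finite determination of Mather-Jacobian minimal log discrepancies in arbitrary characteristic: threefolds and dimension-free bounds}
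\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Ishii's Finite Determination Conjecture for all threefolds over every algebraically closed field, with a bound independent of the field. In any dimension and characteristic we prove it for singularities that are determined by weights after a re-embedding, a class containing the non-degenerate complete intersections. For these, the order of the jets needed to detect that the minimal log discrepancy is less than $\delta$ is bounded explicitly in terms of $\dim X-\delta$ alone. For non-degenerate hypersurfaces we find the optimal bound in every dimension.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
Most uniform statements on discrepancies in characteristic $0$ rest on vanishing theorems and on generic smoothness, and both fail in positive characteristic. The Mather-Jacobian (MJ, for short) minimal log discrepancy has the advantage that jet schemes compute it in every characteristic. For a closed point $x$ of a $d$-dimensional variety $X$, let $X_m(x)$ be the scheme of $m$-jets centered at $x$ and put
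$$s_m(X,x)=(m+1)d-\dim X_m(x).$$
Then $\mldmj(x;X)=\inf_m s_m(X,x)$, and this is $-\infty$ as soon as one term is negative \cite{IR}. We say that $s_m$ \emph{computes} $\mldmj(x;X)$ if it is negative or equals $\mldmj(x;X)$. Ishii \cite{Is} posed the following.

\begin{conj}[$C_d$]
There is $N_d$, depending only on $d$, such that $\mldmj(x;X)$ is always computed by some $s_m$ with $m\le N_d$.
\end{conj}

The conjecture is equivalent to the following statements for $0\le\delta\le d$.
\begin{enumerate}
\item[$(C_{d,\delta})$] There is $N_{d,\delta}$ such that $\mldmj(x;X)<\delta$ implies $s_m(X,x)<\delta$ for some $m\le N_{d,\delta}$.
\end{enumerate}
In every characteristic one can take $N_{d,d}=1$ and $N_{d,d-1}=5$ \cite{IR,Is}. Ishii proved $C_1$, and $C_2$ in characteristic $\ne2$ with $N_2\le 41$. Shibata \cite{Sh} settled characteristic $2$. Ishii also treated non-degenerate hypersurfaces of each dimension, by an argument that gives no explicit bound. In characteristic $0$ the conjecture is a case of one by Musta\c t\u a and Nakamura \cite{MN}. There $C_{d,0}$ and $C_{d,1}$ follow from the ACC for log canonical thresholds \cite{dFEM}, and Kawakita \cite{Ka} proved their conjecture on smooth threefolds. In dimension three, $C_d$ involves ambient spaces of dimension four, five and six.

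Our first result settles this dimension in all characteristics, the small ones included.

\begin{thm}\label{main3}
Conjecture $C_3$ holds over every algebraically closed field, and $N_3$ can be chosen independently of the field.
\end{thm}

Ishii's equivalences and applications \cite[Sections 3 and 4]{Is} now give the following.

\begin{cor}
Let $x$ be a closed point of a threefold $X$ in any characteristic, embedded in a non-singular variety of the smallest possible dimension. Then $\mldmj(x;X)$ is computed by a divisor obtained after a bounded number of blow-ups. Moreover $\mldmj$ is lower semi-continuous in families of threefolds, and MJ-log canonicity and MJ-canonicity of threefolds are stable under small deformations.
\end{cor}

Our other results hold in every dimension. In Section 3 we define singularities \emph{determined by weights}. They include the non-degenerate complete intersections, and all singularities whose $\mldmj$ is computed by a divisor with complete intersection graded ring. Let
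$$S_1=2,\qquad S_{i+1}=S_i^2-S_i+1$$
be Sylvester's sequence $2,3,7,43,1807,\dots$.

\begin{thm}\label{free}
Let $(X,x)$ be a $d$-dimensional singularity determined by weights, in any characteristic. If $0\le\delta<d$ and $\mldmj(x;X)<\delta$, then $s_m(X,x)<\delta$ for some
$$m\le\min\{S_{9(d-\delta)},\ S_{2d+1}-2\}.$$
\end{thm}

The first bound depends only on $d-\delta$, which is stronger than what $C_d$ predicts. Its doubly exponential growth cannot be avoided.

\begin{thm}\label{sharp}
For a non-degenerate hypersurface of dimension $d$ in any characteristic, $\mldmj$ is computed by some $s_m$ with $m\le S_{d+2}-2$. This bound is optimal for every $d$ and every characteristic. More generally, any valid $N_{d,\delta}$ with $0\le\delta<d$ is at least $S_{d-\delta+2}-2$.
\end{thm}

For $d=1,2,3$ the optimal bounds are $5$, $41$ and $1805$. We do not prove $C_d$ for arbitrary singularities when $d\ge4$; see Remark \ref{limits}.

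The proof of Theorem \ref{main3} uses generic limits, which are due to de Fernex--Musta\c t\u a \cite{dFM} and Koll\'ar \cite{Ko}. The connectedness theorem used in characteristic $0$ is replaced by a subadditivity property of contact loci, obtained by the familiar device of letting two points of a curve collide. The lattice point argument in Section 3 follows Hensley \cite{He}, Averkov--Kr\"umpelmann--Nill \cite{AKN} and Soundararajan \cite{So}. Re-embedding in order to make a valuation monomial is an idea of Teissier \cite{Te}. Step functions like those in the proof of Theorem \ref{free} appear in Borisov's work on quotient singularities \cite{Bo}.

Section 2 collects the facts we need on jet schemes. Theorems \ref{free} and \ref{sharp} are proved in Section 3, and Theorem \ref{main3} in Section 4.

\section{Preliminaries on Mather-Jacobian log discrepancies and jet schemes}
\noindent
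The base field $k$ is algebraically closed. A variety is a reduced equidimensional scheme of finite type over $k$. We write $\fm$ for the maximal ideal of $k[[x]]=k[[x_1,\dots,x_n]]$.

\begin{defn}
For an ideal $\fa\subset\fm$ and integers $\rho,M\ge1$, let $c_\fa(\rho,M)$ be the codimension, in the arc space of $\A^n$, of
$$\{\gamma\mid \ord_\gamma\fm\ge\rho,\ \ \ord_\gamma\fa\ge M\}.$$
\end{defn}

If $M\le D\rho$, this number depends only on $\fa+\fm^D$. Each irreducible component of the locus is stable under $t\mapsto\lambda t$, so it contains the constant arc. If $\widehat\Oo_{X,x}=k[[x]]/\fa$ and $e=n-\dim X$, then
\begin{equation}\label{sm}
s_{M-1}(X,x)=c_\fa(1,M)-eM .
\end{equation}

We quote the following results, all valid in every characteristic.

\begin{thm}\label{IA}
Let $A$ be a non-singular variety.
\begin{enumerate}
\item {\rm(\cite{Zh}, \cite{IR})} For non-zero ideals $\fc_i$ and positive integers $m_i$, the codimension of the set of arcs having order at least $m_i$ along every $\fc_i$ is the minimum of $l(k_F+1)$. The minimum is taken over integers $l\ge1$ and prime divisors $F$ over $A$ with $l\ord_F\fc_i\ge m_i$ for all $i$.
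\item {\rm(\cite{IR})} Let $Z\subset A$ be a variety of codimension $e$ and dimension $\ge2$. Let $\fc$ be an ideal that vanishes identically on no component of $Z$, and let $\sigma\ge0$. If $W$ is a nowhere dense closed subset of $Z$, or the generic point of one, then
$$\mldmj(W;Z,\fc^\sigma)=\mld(W;A,\fc^\sigma I_Z^e).$$
\end{enumerate}
\end{thm}

When $Z$ is locally a complete intersection, the MJ-log discrepancy of a divisor $E$ is $1+\ord_E\omega$, where $\omega$ is a local generator of the dualizing sheaf.

\begin{thm}[{\cite[Theorem 1.1]{CP2}, \cite[Proposition 4.4]{CP1}, \cite{CJS}}]\label{res}
Let $Z$ be a reduced affine excellent scheme of dimension three. Let $\fc$ be an ideal whose zero locus is nowhere dense and contains the singular locus. Then there is a proper birational morphism $Y\to Z$, an isomorphism outside $V(\fc)$, such that $Y$ is regular and $\fc\Oo_Y$ is the ideal of a divisor with simple normal crossing (snc) support.
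\end{thm}

\begin{lem}\label{subadd}
We have $c_\fa(\rho+\rho',M+M')\le c_\fa(\rho,M)+c_\fa(\rho',M')$.
\end{lem}

\begin{proof}
Put $L=\rho+\rho'+M+M'$. We may assume that $\fa$ is generated by polynomials $f_j$. Let $V$ be the affine space of $n$-tuples $\gamma$ of polynomials in $t$ of degree $<2L$. Define a closed subset $\mathcal Z\subset V\times\A^1$ by
$$t^\rho(t-s)^{\rho'}\mid\gamma,\qquad t^M(t-s)^{M'}\mid f_j(\gamma)\quad\text{for all } j,$$
where $s$ is the coordinate of $\A^1$. The fiber over $0$ has codimension $c_\fa(\rho+\rho',M+M')$.

For $s\ne0$ we have $V\simeq(k[t]/(t^L))^n\times(k[t]/((t-s)^L))^n$. Hence the fiber over $s$ is the product of the loci for $(\rho,M)$ and $(\rho',M')$, and all of its components contain $\gamma=0$. The lemma follows from upper semi-continuity of the local fiber dimension along the section $\gamma=0$.
\end{proof}

\begin{cor}\label{convex}
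Let $e,\sigma\ge 0$. Assume that $c_\fa(\rho,M)\ge eM+\sigma\rho$ whenever $M\le D\rho$, with equality at some $(\rho_0,M_0)$ satisfying $M_0<D\rho_0$. Then the inequality holds for all $(\rho,M)$.
\end{cor}

\begin{proof}
For large $l$ we have $M+lM_0\le D(\rho+l\rho_0)$. Lemma \ref{subadd} then gives
$$e(M+lM_0)+\sigma(\rho+l\rho_0)\le c_\fa(\rho,M)+l(eM_0+\sigma\rho_0).\qedhere$$
\end{proof}

\section{Singularities determined by weights}
\noindent
For $w\in\mathbb Z_{>0}^n$ put $|w|=\sum w_i$, and let $w(f)$ be the least weight of a monomial of $f$. Throughout this section $d=\dim X\ge1$ and $0\le\delta\le d$.

\begin{defn}
A \emph{weighted presentation} $P$ of $(X,x)$ consists of:
\begin{itemize}
\item an isomorphism $\widehat\Oo_{X,x}\simeq k[[x_1,\dots,x_n]]/(f_1,\dots,f_r)$, with $r\ge e:=n-d$;
\item a vector $w\in\mathbb Z_{>0}^n$;
\item integers $1\le a_1\le\dots\le a_e=a_{e+1}=\dots=a_r$ with $w(f_l)\ge a_l$ for all $l$.
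\end{itemize}
Its \emph{level} is $M=a_e$ (we set $M=1$ if $e=0$). We put
$$T=a_1+\dots+a_e,\qquad h(P)=|w|-T.$$
We say that $(X,x)$ is \emph{determined by weights} if, for every $\delta$ with $\mldmj(x;X)<\delta$, there is a weighted presentation with $h(P)<\delta$.
\end{defn}

The embedding is arbitrary and need not be minimal. Note that $h(P)<d$ forces $e\ge1$.

\begin{lem}\label{krull}
We have $s_{M-1}(X,x)\le h(P)$.
\end{lem}

\begin{proof}
The jets modulo $t^M$ with $\ord x_i\ge w_i$ for all $i$ form a linear space of dimension at least $nM-|w|$. On this space the condition $f_l\equiv0$ is automatic for $l>e$, and amounts to $M-a_l$ equations for $l\le e$. The zero jet is a solution. By Krull's theorem, $\dim X_{M-1}(x)\ge dM-h(P)$.
\end{proof}

We call a complete intersection $f_1=\dots=f_e=0$ in $\A^n$ \emph{non-degenerate} if, for every $w\in\mathbb Z_{>0}^n$ and every $L\subset\{1,\dots,e\}$, the $w$-initial forms of the $f_l$ with $l\in L$ define a subscheme of the torus that is empty or smooth of codimension $|L|$. Hypersurfaces that are non-degenerate in the sense of \cite{Is} have this property.

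\begin{prop}\label{class}
\begin{enumerate}
\item If $X$ is a non-degenerate complete intersection in $\A^n$, then each $s_{M-1}(X,0)$ equals $h(P)$ for a presentation $P$ of level $\le M$ in the given variables. In particular $(X,0)$ is determined by weights.
\item Let $X\subset A$ with $A$ non-singular, and let $E$ be a divisor over $A$ centered at $x$ that computes $\mldmj(x;X)$. Suppose that the graded ring $\gr_E\Oo_{A,x}$ of the valuation $\ord_E$ is a finitely generated complete intersection. Then $(X,x)$ is determined by weights.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Take a component of the contact locus of codimension $c_{I_X}(1,M)$. On its generic arc the variables have finite orders $w_i$. Write $x_i=t^{w_i}v_i$ and $f_l=t^{w(f_l)}F_l(t,v)$, and let $L=\{l\mid w(f_l)<M\}$. By non-degeneracy, the $F_l$ with $l\in L$ define a smooth scheme over $k[[t]]$ in the torus. So the codimension is $|w|+\sum_{l\in L}(M-w(f_l))$. By \eqref{sm} we may take $a_l=\min\{w(f_l),M\}$, after renumbering.

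(2) Put $n_0=\dim A$ and $u=n-n_0$, and write $\gr_E\Oo_{A,x}=k[x_1,\dots,x_n]/(G_1,\dots,G_u)$. Here $x_i$ is homogeneous of degree $w_i>0$ and $G_l$ is homogeneous of degree $d_l$. By successive approximation,
$$\widehat\Oo_{A,x}=k[[x]]/(g_1,\dots,g_u),$$
where $g_l$ has initial form $G_l$, and every element $\varphi$ has a lift of weight $\ord_E\varphi$.

The graded ring is generically smooth, so we may assume that $\det(\partial G_l/\partial x_i)_{i>n_0}$ is non-zero in it. Then $J=\det(\partial g_l/\partial x_i)_{i>n_0}$ has order $\sum d_l-\sum_{i>n_0}w_i$ along $E$. Moreover the initial forms of $x_1,\dots,x_{n_0}$ are a separating transcendence basis, so $\bigwedge_{i\le n_0}dx_i/x_i$ has a simple pole along $E$. Since $\bigwedge_{i\le n_0}dx_i$ is $J$ times a generator of $\omega_A$, we get
$$k_E+1=|w|-\sum d_l.$$

Let $M=\ord_EI_X$. The linear parts of the $g_l$ are independent. Hence there are distinct indices $i(l)$ such that $g_l$ contains the monomial $x_{i(l)}$, and then $w_{i(l)}\ge d_l$. Therefore replacing each $w_i$ and each $d_l$ by its minimum with $M$ does not increase $|w|-\sum d_l$. The $g_l$, together with lifts of generators of $I_X$, now give a presentation with $h\le k_E+1-(n_0-d)M$.
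\end{proof}

\noindent
{\bf Three operations.} We modify a weighted presentation $P$ in the following ways.

\smallskip
\emph{Rounding.} For $0\le\lambda<1$, define $P_\lambda$ by the weights $\lfloor\lambda w_i\rfloor+1$ and the integers $\lfloor\lambda a_l\rfloor+1$. It is a weighted presentation, because a non-constant monomial of weight $\ge a$ gets weight $>\lambda a$. Its level is at most $M$, and
\begin{equation}\label{round}
d-h(P_\lambda)=\sum_{l\le e}\lfloor\lambda a_l\rfloor-\sum_i\lfloor\lambda w_i\rfloor .
\end{equation}

\emph{Elimination.} Suppose that some $f_l$ contains a monomial $x_i$ with $w_i=a_l$. After renumbering we may assume $l\le e$. Solve $f_l=0$ for $x_i$. The solution has weight $\ge w_i$, so substituting it lowers the weight of no generator. We obtain a presentation with the same $h$, smaller $n$, smaller $|w|$, and level at most $M$.

\smallskip
\emph{Shift.} If elimination is impossible, the weights $w_i+1$ and the integers $a_l+2$ define a presentation $P^+$. Indeed, a monomial of degree $\ge2$ gains at least $2$, and a linear monomial of $f_l$ already has weight $\ge a_l+1$. We have $h(P^+)=h(P)+d-e$.

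\begin{lem}\label{lattice}
Let $T,w_1,\dots,w_\nu$ be positive integers such that
\begin{equation}\label{star}
\sum_i\bigl(\lceil qw_i/T\rceil-1\bigr)\le q-2\qquad\text{for all integers } 2\le q\le T.
\end{equation}
Put $b=\max\{1,T-\sum w_i\}$. Then $T\le b\,(S_{\nu+1}-1)$.
\end{lem}

\begin{proof}
We may assume $T\ge2$, $\nu\ge1$ and $w_1\ge\dots\ge w_\nu$. Choose $\theta\in(0,1]$ so that the numbers $\xi_i=\theta w_i/T$ have sum $1-b/T$. Put $\beta_l=1-\xi_1-\dots-\xi_l$, so that $\beta_l\ge1/T$.

We first show that $\beta_l\ge\xi_1\cdots\xi_l$. The linear forms $L_i(v)=v_i/\xi_i-(v_1+\dots+v_l)$ on $\mathbb R^l$ have determinant $\beta_l/(\xi_1\cdots\xi_l)$. If this is less than $1$, Minkowski's theorem gives a non-zero $v\in\mathbb Z^l$ with $|L_i(v)|<1$ for all $i$. We may assume $Q=\sum v_i\ge0$. Then $Q\ge1$, since $Q=0$ would give $|v_i|<\xi_i<1$. From $Q\beta_l=\sum\xi_iL_i(v)<1$ we get $Q<T$. For $q=Q+1$ we have $v_i<q\xi_i\le qw_i/T$. So the left side of \eqref{star} is at least $Q=q-1$, a contradiction.

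Next we show that $\sum_{i\le l}\xi_i\le\sum_{i\le l}1/S_i$ for all $l$. Recall that the right side equals $1-1/(S_1\cdots S_l)=1-1/(S_{l+1}-1)$. If $l$ is the first index where the inequality fails, then $\xi_1\cdots\xi_l\le\beta_l<1/(S_1\cdots S_l)$. Let $i_0$ be the largest index with $\prod_{i=i_0}^l\xi_iS_i<1$. Then $\sum_{i=i_0}^{i_1}\log(\xi_iS_i)<0$ for all $i_0\le i_1\le l$. Since the $\xi_i$ are non-increasing, Abel summation gives
$$\sum_{i=i_0}^l(\xi_i-1/S_i)\le\sum_{i=i_0}^l\xi_i\log(\xi_iS_i)\le0 .$$
Together with the inequality for $i_0-1$, this contradicts the choice of $l$. Taking $l=\nu$, we obtain $b/T\ge1/(S_{\nu+1}-1)$.
\end{proof}

\begin{lem}\label{minimal}
Consider either all weighted presentations with $h<\delta$, or those with a fixed number $n$ of variables. If there are any, choose $P$ among them with $(M,|w|)$ lexicographically minimal. Then we may assume that $h(P)=\delta-1$, and \eqref{star} holds.
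\end{lem}

\begin{proof}
If all $a_l$ equal $1$ then $h\ge d$. So we can lower the $a_l$, one unit at a time, until $h=\delta-1$.

Let $2\le q\le T$ and $\lambda=1-q/T$. In $P_\lambda$ the weight $w_i$ is lowered by $\lceil qw_i/T\rceil-1$, and $T$ is lowered by at most $q-1$. If \eqref{star} failed for $q$, then $P_\lambda$ would have $h<\delta$, level at most $M$ and smaller $|w|$.
\end{proof}

\begin{prop}\label{fixedn}
If $(X,x)$ has a weighted presentation in $n$ variables with $h<\delta$, then $s_m(X,x)<\delta$ for some $m\le S_{n+1}-1-(n-d)$.
\end{prop}

\begin{proof}
Take $P$ as in Lemma \ref{minimal}, with $n$ fixed. Then $T-|w|=1-\delta\le1$, so $T\le S_{n+1}-1$ by Lemma \ref{lattice}. Since $M\le T-e+1$, Lemma \ref{krull} applies.
\end{proof}

\begin{exmp}\label{example}
Let $X\subset\A^{d+1}$ be defined by $f=\sum_{i=1}^{d+1}x_i^{S_i}$. The $S_i$ are pairwise coprime, so $X$ is non-degenerate in every characteristic. Put $M_0=S_{d+2}-1$. If $w(f)\ge a$ with $1\le a<M_0$, then $|w|\ge a(1-1/M_0)>a-1$. By the proof of Proposition \ref{class}(1), $s_m(X,0)\ge0$ for $m<M_0-1$. On the other hand, $w_i=M_0/S_i$ and $a_1=M_0$ give $h=-1$, so $\mldmj(0;X)=-\infty$.
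\end{exmp}

\begin{proof}[Proof of Theorem \ref{sharp}]
The upper bound follows from Propositions \ref{class}(1) and \ref{fixedn} with $n=d+1$. It is optimal by Example \ref{example}. For the last assertion, take the example in dimension $d-\delta$ and multiply it by $\A^\delta$. This adds $\delta$ to every $s_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{free}]
\emph{The bound $S_{2d+1}-2$.} Choose a presentation with $h<\delta$ and $n$ minimal. If $n\le2d$, apply Proposition \ref{fixedn}. If $n>2d$, shifting lowers $h$, so by minimality of $n$ elimination never becomes possible after repeated shifts. Each shift lowers every difference $w_i-a_l$ by one. Hence no $f_l$ has a linear term, and $s_1(X,x)=2d-n<0$.

\smallskip
\emph{The bound $S_{9j}$, where $j=d-\delta\ge1$.} Take $P$ as in Lemma \ref{minimal}, among all presentations. Then
\begin{equation}\label{deficit}
\sum_{l\le e}(a_l-1)-\sum_i(w_i-1)=j+1 .
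\end{equation}
We may assume $M\ge4$. By minimality elimination is impossible, so $P^+$ is defined. For $0<\lambda<1/2$, both $P_\lambda$ and $(P^+)_\lambda$ have level less than $M/2+2\le M$. Hence both satisfy $d-h\le j$.

We average \eqref{round} over these $\lambda$. For an integer $a\ge1$,
$$\phi(a):=2\int_0^{1/2}\lfloor\lambda a\rfloor\,d\lambda=
\begin{cases}(a-2)/4& a\text{ even},\\ (a-2)/4+1/(4a)& a\text{ odd}.\end{cases}$$
Thus
\begin{align}
j&\ge\sum_{l\le e}\phi(a_l)-\sum_i\phi(w_i),\label{av1}\\
j&\ge\sum_{l\le e}\phi(a_l+2)-\sum_i\phi(w_i+1).\label{av2}
\end{align}
Weights equal to $1$ contribute nothing to these sums. Let $\nu$ be the number of indices with $w_i\ge2$. For $a\ge1$ and $w\ge2$ we have
$$\phi(a)+\phi(a+2)\ge\frac{a-1}2,\qquad \phi(w)+\phi(w+1)\le\frac{w-1}2-\frac16 .$$
Adding \eqref{av1} and \eqref{av2} and using \eqref{deficit}, we get $2j\ge(j+1)/2+\nu/6$, that is, $\nu\le9j-3$.

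Next, $\phi(a+2)\ge a/4$, and $\phi(w+1)\le(w-1)/4+1/12$ for $w\ge2$. So \eqref{av2} gives $j\ge(j+1+e)/4-\nu/12$, that is, $e\le3j-1+\nu/3$. By \eqref{deficit},
$$T-\sum_{w_i\ge2}w_i=j+1+e-\nu\le4j .$$
Condition \eqref{star} remains true when the weights equal to $1$ are omitted. Lemma \ref{lattice} therefore gives $M\le T\le4j\,S_{9j-2}\le S_{9j}$, and Lemma \ref{krull} completes the proof.
\end{proof}

\section{The threefold case}
\noindent
In this section $n=e+3$ with $e\ge1$, and $\fa=(f_1,\dots,f_r)\subset\fm\subset k[[x]]$. We introduce $er$ new variables $y_{lj}$ and put
$$K=k(y),\qquad g_l=\sum_{j}y_{lj}f_j\quad(1\le l\le e).$$
We keep the $y_{lj}$ as variables throughout, so that no Bertini theorem is needed.

\begin{lem}\label{reduced}
Assume that $c_\fa(1,M)\ge eM$ for all $M$. Then $K[[x]]/(g_1,\dots,g_e)$ is a reduced complete intersection of dimension three.
\end{lem}

\begin{proof}
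Put $R=k[[x]]$, and let $\mathfrak p\supset\fa$ be a prime of height at most $e$. We claim that $\mathfrak p$ has height $e$ and $\fa R_{\mathfrak p}=\mathfrak pR_{\mathfrak p}$. Otherwise $\fa R_{\mathfrak p}\subset(p_1,\dots,p_{e-1},p_e^2)$ for suitable $p_l\in\mathfrak pR_{\mathfrak p}$, some of which may be zero.

The Taylor map $R\to(R/\mathfrak p)[[z]]$, $x\mapsto x+z$, turns $\fa$ into a family of ideals over $\Spec R/\mathfrak p$ whose closed fiber is $\fa$. In the generic fiber the $p_l$ become series without constant term. For even $M$, the conditions $\ord p_l\ge M$ $(l<e)$ and $\ord p_e\ge M/2$ on arcs through the origin have codimension at most $n+(e-\frac12)M$, by Krull's theorem. Semi-continuity along the zero section gives $c_\fa(1,M)\le n+(e-\frac12)M$. For $M>2n$ this is a contradiction, which proves the claim.

Now consider $V(g)\subset\Spec R[y]$. Over the complement of $V(\fa)$ it is a vector bundle, so it is regular of codimension $e$. The subset $V(\fa)\times\A^{er}$ has codimension at least $e$. At its points of codimension $e$, the $g_l$ generate the maximal ideal, by the claim. So $V(g)$ is a generically reduced complete intersection, hence reduced. Localizing at $\fm R[y]$ and completing preserves reducedness, since $R[y]$ is excellent.
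\end{proof}

\begin{defn}
Let $\sigma\ge0$ be rational and $D\ge1$. A \emph{$\sigma$-model of order $D$} for $(f_1,\dots,f_r)$ consists of the following data.
\begin{enumerate}
\item An \'etale morphism $(x,y)\colon A\to\A^n\times\A^{er}$, with $A$ affine, that maps $W=\{x=0\}$ isomorphically onto a non-empty open subset $U\subset\A^{er}$.
\item Functions $G_l$ on $A$ with $G_l\equiv g_l \bmod (x)^D$, which define a reduced subscheme $Z$ of codimension $e$.
\item A proper birational morphism $Y\to Z$, with $Y$ smooth, and an snc divisor $\sum E_\alpha$ on $Y$. This divisor supports both $(x)\Oo_Y$, which is invertible, and the divisor of a generator $\omega$ of $\omega_Z$. We require that
$$1+\ord_{E_\alpha}\omega\ge\sigma\ord_{E_\alpha}(x)\quad\text{for all }\alpha.$$
\end{enumerate}
\end{defn}

\begin{lem}\label{model}
If there is a $\sigma$-model of order $D$, then $c_\fa(\rho,M)\ge eM+\sigma\rho$ whenever $M\le D\rho$.
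\end{lem}

\begin{proof}
Condition (3) gives $\mldmj(W;Z,(x)^\sigma)\ge0$. By Theorem \ref{IA}, the arcs of $A$ with $\ord(x)\ge\rho$ and $\ord(G)\ge M$ have codimension at least $eM+\sigma\rho$. If $M\le D\rho$, they include all pairs $(\gamma,y(t))$ with $\ord_\gamma\fm\ge\rho$, $\ord_\gamma\fa\ge M$ and $y(0)\in U$. These pairs form a set of codimension $c_\fa(\rho,M)$.
\end{proof}

The next proposition is the main step. The point is that the pair $(\rho_0,M_0)$ does not depend on $D$.

\begin{prop}\label{key}
Assume that $c_\fa(1,M)\ge eM$ for all $M$. Then there are a rational number $\sigma\ge0$ and integers $\rho_0,M_0\ge1$ such that
$$c_\fa(\rho_0,M_0)\le eM_0+\sigma\rho_0,$$
and such that a $\sigma$-model of order $D$ exists for every $D\ge2$.
\end{prop}

\begin{proof}
{\bf Step 1. An algebraic family with a transversal formal slice.}
By Lemma \ref{reduced}, $\widehat Z=\Spec K[[x]]/(g)$ is reduced of dimension three. Choose $\Delta\in(x)K[[x]]$ that vanishes on its singular locus and on none of its components. Apply Theorem \ref{res} to $\Delta\cdot(x)$, and call the result $\widehat Y\to\widehat Z$. We cover $\widehat Y$ by finitely many charts, each defined by $b+e$ equations in an open subset of some $\A^b_{K[[x]]}$. We arrange that on each chart the components of the snc divisor are principal, and that $\Delta$ and $(x)$ generate monomial ideals in their equations.

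By Popescu's theorem \cite{Po}, $K[[x]]$ is a filtered colimit of smooth algebras over $K[x]_{(x)}$. All the above data are of finite presentation, so they descend to one of these algebras. After localizing it, we obtain a regular local ring $B$, essentially of finite type over $k$, with a local homomorphism to $K[[x]]$. Its residue field is $K$. Complete $x$ to a regular system of parameters $x,z_1,\dots,z_q$. The homomorphism is then given by $z\mapsto\zeta$, with $\zeta_i\in(x)K[[x]]$.

Thus we have $G_1,\dots,G_e,\Delta\in B$ with $G(x,\zeta)=g$. We also have a proper morphism $Y_B\to Z_B=\Spec B/(G)$ that is an isomorphism outside $V(\Delta)$, and divisors on $Y_B$ in which $\Delta$ and $(x)$ are monomial.

Let $\zeta'\in((x)K[x])^q$ be congruent to $\zeta$ modulo $(x)^2$. Take a closed point of the closed fiber of $Y_B$, which is also the closed fiber of $\widehat Y$. There the $b+e$ equations of the chart and the equations of the divisors through the point have independent classes in the cotangent space of $\A^b_{K[[x]]}$. That space is the quotient of the cotangent space of $\A^b_B$ by the classes of the $z_i-\zeta_i'$. Since every point of $Y_B$ specializes to the closed fiber, we conclude:
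\begin{enumerate}
\item[$(*)$] $Y_B$ is regular, and the irreducible components $E_\alpha$ of $V(\Delta)\subset Y_B$ together with the divisors $z_i=\zeta'_i$ form an snc divisor.
\end{enumerate}
The sequence $G,\Delta$ is regular in $B$, because $G,\Delta,z-\zeta$ is regular in $\widehat B$. So $Z_B$ is a reduced complete intersection and $Y_B\to Z_B$ is birational.

We regard $B$ as the local ring of a smooth affine $k$-variety $V$ at the generic point $\eta$ of $\{x=z=0\}$. After shrinking $V$, the functions $(x,z,y)$ are \'etale coordinates, and $\{x=z=0\}$ is identified with an open subset $U\subset\A^{er}$. Put
$$a_\alpha=1+\ord_{E_\alpha}\omega,\qquad \rho_\alpha=\ord_{E_\alpha}(x),$$
where $\omega$ generates the dualizing sheaf of $Z_B$. The divisor of $\omega$ is supported on $\sum E_\alpha$.

\smallskip
{\bf Step 2. The number $\sigma$.}
There are two cases.

{\it Case 1. Some $a_\alpha$ is negative.} Put $\sigma=0$. At a closed point of $E_\alpha$, take the monomial valuation with a large weight on $E_\alpha$ and weight $1$ on the other parameters. Its center on $Z_B$ is $\eta$, and its log discrepancy for $(Z_B,(x,z)^q)$ is negative.

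{\it Case 2. All $a_\alpha$ are non-negative.} Put $\sigma=\min\{a_\alpha/\rho_\alpha\mid\rho_\alpha>0\}$, and let $E_\alpha$ attain the minimum. Blow up a component of $E_\alpha\cap\{z=\zeta'\}$. By $(*)$, the resulting divisor has center $\eta$, and its log discrepancy for $(Z_B,(x)^\sigma(x,z)^q)$ is at most $a_\alpha+q-\sigma\rho_\alpha-q=0$.

In both cases we apply Theorem \ref{IA}(2). Since log discrepancies lie in a discrete set, there is a divisor $F$ over $V$ with center $\overline{\{\eta\}}$ such that
\begin{equation}\label{F}
k_F+1-eM-\sigma\rho_0-q\rho'\le0,
\end{equation}
with strict inequality in Case 1. Here $M=\ord_F(G)$, $\rho_0=\ord_F(x)$ and $\rho'=\ord_F(x,z)$, so that $1\le\rho'\le\rho_0$.

\smallskip
{\bf Step 3. The pair $(\rho_0,M_0)$.}
Fix $L>M+\rho_0$, and choose $\zeta'\equiv\zeta\bmod(x)^L$. Shrink $V$ so that the coefficients of $\zeta'$ are regular on $U$. Consider the jets of $V$ modulo $t^L$ with
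$$\ord(x)\ge\rho_0,\qquad\ord(x,z)\ge\rho',\qquad\ord(G)\ge M .$$
By Theorem \ref{IA}(1) they have a component of codimension at most $k_F+1$. This component is stable under $t\mapsto\lambda t$, so it contains a constant jet.

On it, the condition $z\equiv\zeta'(x,y)\bmod t^L$ is given by $q(L-\rho')$ equations, which the constant jet satisfies. Jets satisfying this condition are determined by their $(x,y)$-coordinates. Hence the jets $(\gamma,y(t))$ of $\A^n\times U$ with $\ord_\gamma\fm\ge\rho_0$ and $\ord(g)\ge M$ have codimension at most
$$k_F+1+q(L-\rho')-qL=k_F+1-q\rho' .$$

Stratify these jets by $M'=\min\{M,\ord_\gamma\fa\}$. For a fixed $\gamma$, the condition $\ord(g)\ge M$ imposes $e(M-M')$ independent linear conditions on $y(t)$. So there is $M_0$ with $1\le M_0\le M$ and
$$c_\fa(\rho_0,M_0)+e(M-M_0)\le k_F+1-q\rho' .$$
By \eqref{F} we get $c_\fa(\rho_0,M_0)\le eM_0+\sigma\rho_0$. In Case 1 we would get $c_\fa(1,M_0)\le c_\fa(\rho_0,M_0)<eM_0$, contrary to the assumption. So we are in Case 2.

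\smallskip
{\bf Step 4. The models.}
Given $D\ge2$, choose $\zeta'\equiv\zeta\bmod(x)^D$, and cut $V$, $Z_B$ and $Y_B$ by $z=\zeta'$. Call the results $A$, $Z$ and $Y$. By $(*)$, $Y$ is regular and the $E_\alpha$ cut out an snc divisor on it.

The morphism $Y\to Z$ is surjective, and it is an isomorphism outside $V(\Delta)$. Therefore, near $\eta$, the scheme $Z$ has codimension $e$ in $A$ and $V(\Delta)$ is nowhere dense in $Z$. Being a generically reduced complete intersection, $Z$ is reduced. By adjunction, the log discrepancy of each component of $E_\alpha\cap Y$ is $a_\alpha$, and the order of $(x)$ along it is $\rho_\alpha$. Finally, $G|_A\equiv g\bmod(x)^D$. Since $k$ is perfect, these data spread out to a $\sigma$-model of order $D$ on a neighborhood of $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
We have $N_{3,3}=1$ and $N_{3,2}=5$ over every field \cite[Proposition 5.1]{Is}. So let $\delta\in\{0,1\}$, and suppose that no bound $N_{3,\delta}$ works for all fields. Then for each $i\ge1$ there are an algebraically closed field $k_i$ and a closed point $p_i$ of a threefold $X_i$ over $k_i$ such that
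$$s_m(X_i,p_i)\ge\delta\ \text{ for } m\le i,\qquad\mldmj(p_i;X_i)<\delta .$$
Since $s_1\ge0$, the embedding dimension is at most six. So we may write $\widehat\Oo_{X_i,p_i}=k_i[[x_1,\dots,x_6]]/\fb_i$, and we take $e=3$.

Fix a non-principal ultrafilter, to which ``almost all $i$'' refers, and let $k$ be the ultraproduct of the $k_i$. Taking coefficients defines a surjection $\prod k_i[[x]]\to k[[x]]$. Let $\fa=(f_1,\dots,f_r)$ be the image of $\prod\fb_i$, and represent $f_j$ by elements $f_{j,i}\in\fb_i$. For fixed $D$, $\rho$ and $M$, \L o\'s's theorem gives
\begin{equation}\label{los}
\fb_i+\fm^D=(f_{1,i},\dots,f_{r,i})+\fm^D,\qquad c_{\fb_i}(\rho,M)=c_\fa(\rho,M)
\end{equation}
for almost all $i$. In particular, by \eqref{sm},
\begin{equation}\label{limit}
c_\fa(1,M)\ge eM+\delta\quad\text{for all }M.
\end{equation}

Take $\sigma,\rho_0,M_0$ from Proposition \ref{key}. Fix $D>M_0$ and a $\sigma$-model of order $D$. The model is given by finitely many polynomials, it involves the $f_j$ only modulo $\fm^D$, and its defining properties are constructible. Hence $(f_{1,i},\dots,f_{r,i})$ has a $\sigma$-model of order $D$ over $k_i$ for almost all $i$. By Lemma \ref{model} and \eqref{los}, for almost all $i$ we have
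$$c_{\fb_i}(\rho,M)\ge eM+\sigma\rho\quad\text{whenever } M\le D\rho,$$
with equality at $(\rho_0,M_0)$. By Corollary \ref{convex}, this inequality holds for all $(\rho,M)$. Taking $\rho=1$, we get $s_m(X_i,p_i)\ge\sigma\ge0$ for every $m$. For $\delta=0$ this is a contradiction.

For $\delta=1$, inequality \eqref{limit} gives
$$\sigma\rho_0\ge c_\fa(\rho_0,M_0)-eM_0\ge c_\fa(1,M_0)-eM_0\ge1 .$$
So $\sigma>0$. Since each $s_m(X_i,p_i)$ is an integer, it is at least $1$. This is again a contradiction.
\end{proof}

\begin{rem}\label{limits}
The proof for $\delta\in\{0,1\}$ uses the dimension only through Theorem \ref{res}. Thus $C_{d,0}$ and $C_{d,1}$ hold in every dimension $d$ in which that theorem holds for complete local rings. Proofs of resolution for varieties in positive characteristic have recently been announced (see \cite{Ti} and the report \cite{JS}), and we do not use them. Even with resolution, our argument gives only $\mldmj\ge\sigma$, so it does not reach $C_{d,\delta}$ for $2\le\delta\le d-2$. The bound $N_3$ that it produces is not effective. By Example \ref{example}, $N_3\ge1805$.
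\end{rem}

\end{document}
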